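\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\otp}{\operatorname{otp}}
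\newcommand{\val}{\operatorname{val}}
\newcommand{\lh}{\ell g}

\begin{document}

\title{When is the corrected iteration needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $(<\lambda)$-support iteration of the bounded Hechler forcing $\bbQ_{\bar\theta}$, or of $\lambda$-Hechler forcing. Shelah asked whether every subsequence of its generics is generic for the shorter iteration, and built a ``corrected'' iteration with this property. We prove that the original iteration already has it when $\bar\theta$ grows fast enough, and also when no such iteration adds a dominating function in ${}^\lambda\lambda$. Under GCH these are the only cases. In $\bfL$ the growth condition alone is necessary and sufficient, and when it fails $\langle\eta_0,\eta_2,\eta_4,\eta_6\rangle$ is never generic. Under GCH, iterated $\lambda$-Hechler forcing has the property iff $\lambda$ is inaccessible.
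\end{abstract}

\maketitle

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction.

\noindent\S1\quad The frame [the iteration, joins, chains of models].

\noindent\S2\quad Fast sequences [no correction is needed].

\noindent\S3\quad Compact iterations [a second sufficient condition; \S4 uses only \S3A].

\noindent\S4\quad Destroying a stationary set [the counterexample].

\noindent\S5\quad The main conclusion.

\section{Introduction}

Suppose we iterate one definable forcing notion with $(<\lambda)$-support and obtain generics $\langle\eta_\alpha:\alpha<\gamma\rangle$. If we discard some of them, say those with odd index, is the remaining sequence generic for the iteration of the appropriate length?

For $\lambda=\aleph_0$ and Suslin c.c.c.\ forcing the answer is yes, by Judah--Shelah \cite{JS}. For inaccessible $\lambda$ and bounded Hechler forcing the question arose in \cite{Sh945}, and it is the starting point of \cite{Sh1126}. That paper leaves it open and goes around it. Its main result \cite[2.12]{Sh1126} produces another forcing, the corrected iteration, for which the answer is yes. Horowitz--Shelah \cite{HS} extend the construction to many definable forcing notions, again leaving the question open. The correction has a price: the generics of \cite[Theorem B]{HS} are only promised to meet the antichains which are absolutely maximal.

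Here we deal with the original iteration.

\begin{hypothesis}\label{z1}
$\lambda=\lambda^{<\lambda}>\aleph_0$, $\bar\theta=\langle\theta_\eps:\eps<\lambda\rangle$, and one of the following holds:
\begin{enumerate}
\item[(a)] \emph{the bounded case}: $\lambda$ is strongly inaccessible, and each $\theta_\eps$ is an infinite regular cardinal with $\eps<\theta_\eps<\lambda$;
\item[(b)] \emph{the Hechler case}: $\theta_\eps=\lambda$ for every $\eps$.
\end{enumerate}
\end{hypothesis}

\begin{definition}\label{z2}
1) Let $\Pi=\prod_{\eps<\lambda}\theta_\eps$. A \emph{trunk} is a proper initial segment of a member of $\Pi$. The forcing $\bbQ=\bbQ_{\bar\theta}$ consists of the pairs $(t,f)$ with $t$ a trunk and $f\in\Pi$. We let $(t,f)\le(t',f')$ when $t\trianglelefteq t'$, $t'\ge f$ on $[\lh(t),\lh(t'))$, and $f'\ge f$ on $[\lh(t'),\lambda)$.

2) $\bbP_\gamma$ is the $(<\lambda)$-support iteration of length $\gamma$ in which each iterand is $\bbQ$ as computed in the current extension. Its generics are $\bar\eta=\langle\eta_i:i<\gamma\rangle$.

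3) The \emph{restriction property} says: for every $\gamma$ and $U\subseteq\gamma$, $\bbP_\gamma$ forces that $\bar\eta\rest U$, listed in increasing order, is generic for $\bbP_{\otp(U)}$ over $\bfV$.

4) $\bar\theta$ is \emph{fast} when for a club of $\delta<\lambda$ we have $\theta_\eps>2^{|\delta|}$ for all $\eps\ge\delta$.

5) A \emph{dominating function} is a member of ${}^\lambda\lambda$ (not of $\Pi$) which is eventually above each member of $({}^\lambda\lambda)^{\bfV}$.
\end{definition}

\begin{theorem}\label{main}
1) If $\bar\theta$ is fast, then the restriction property holds.

2) If no $\bbP_\alpha$ adds a dominating function, then the restriction property holds.

3) Assume GCH below $\lambda$. If the restriction property holds, then $\bar\theta$ is fast or no $\bbP_\alpha$ adds a dominating function.
\end{theorem}

In the Hechler case, $\bar\theta$ is fast iff $\lambda$ is strongly inaccessible. In the bounded case, $\bar\theta$ is fast whenever it satisfies the growth requirement which \cite[1.3(a)]{Sh1126} regards as harmless. In both situations the conclusion of \cite[2.12]{Sh1126} therefore holds for the original iteration, whose generics are fully generic; see \ref{e1}. The next theorem shows that the growth condition is optimal.

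\begin{theorem}\label{main2}
Assume GCH below $\lambda$ and at least one of the following:
\begin{enumerate}
\item[(a)] we are in the Hechler case;
\item[(b)] some stationary subset of $\lambda$ reflects at no regular uncountable $\kappa<\lambda$ (for instance, $\lambda$ is inaccessible and not Mahlo);
\item[(c)] $\bfV=\bfL$.
\end{enumerate}
Then the restriction property holds iff $\bar\theta$ is fast. If $\bar\theta$ is not fast, then $\bbP_7$ forces that $\langle\eta_0,\eta_2,\eta_4,\eta_6\rangle$ is not generic for $\bbP_4$.
\end{theorem}

For example, under CH the restriction property fails for the countable support iteration of $\aleph_1$-Hechler forcing. Two points which we do not settle are listed in \ref{e2}.

\begin{discussion}
A further work on the necessity of the correction, numbered F2170, is announced in \cite{Sh1126}. We have not seen it, and there may be some overlap.

Several ingredients below are familiar. Quotients of $\lambda$-Cohen forcing are known to destroy stationary sets in some cases, see \cite{Sch}. The point of \S4 is that this can happen over a subsequence of the generics. Compactness in \S3 is a relative of Miller's compactness lemma \cite{Mi} and of Mej\'{\i}a's Fr\'echet-linkedness \cite{Me}. It is known that a single step $\bbQ_{\bar\theta}$ of the bounded case adds no dominating function when $\lambda$ is weakly compact, see \cite[\S6]{vdV}. Claim \ref{d3} adapts the usual way of forcing $\diamondsuit^*$. Claim \ref{d6} uses the usual way of reading $\diamondsuit$ off a Cohen set, and a condensation argument in the style of Jensen \cite{Je}.
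\end{discussion}

\begin{notation}
As in \cite{Sh1126}, $p\le q$ means that $q$ is stronger. Names carry a dot. Maxima and suprema of functions are pointwise. $X\subseteq^*Y$ means that $X\setminus Y$ is bounded in $\lambda$. ``GCH below $\lambda$'' means that $2^\kappa=\kappa^+$ for every infinite $\kappa<\lambda$.
\end{notation}

\section{The frame}

We use the standard dense part of the iteration in which the trunks are objects rather than names. Any set of ordinals may serve as the index set.

\begin{definition}\label{a1}
1) For a set $I$ of ordinals, $p\in\bbP_I$ when $p$ is a function, $\dom(p)\in[I]^{<\lambda}$, and $p(i)=(t^p_i,\dot f^p_i)$, where $t^p_i$ is a trunk and $\dot f^p_i$ is a $\bbP_{I\cap i}$-name of a member of $\Pi$. We call $\dot f_i^p$ a \emph{side condition}, and we identify names which are forced to be equal. Let $\tr(p)=\langle t^p_i:i\in\dom(p)\rangle$.

Let $p\le q$ when $\dom(p)\subseteq\dom(q)$ and $q\rest i\Vdash p(i)\le q(i)$ for all $i\in\dom(p)$.

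2) By induction on $\otp(I)$ we define when $\bar\nu=\langle\nu_i:i\in I\rangle$ is generic. Suppose each $\bar\nu\rest(I\cap i)$, $i\in I$, is generic, with filter $G_i$. Then $\bar\nu$ \emph{satisfies} $p$ when for every $i\in\dom(p)$ we have $t^p_i\triangleleft\nu_i$ and $\nu_i\ge\dot f^p_i[G_i]$ on $[\lh(t^p_i),\lambda)$. The sequence $\bar\nu$ is \emph{generic} when the conditions it satisfies form a generic filter on $\bbP_I$.
\end{definition}

\begin{claim}\label{a2}
1) Two conditions with the same trunks on their common domain are compatible.

2) Let $X\subseteq\bbP_I$ be directed, $|X|<\lambda$. Suppose that for each $i\in\bigcup_{p\in X}\dom(p)$ the union $t_i$ of the trunks $t^p_i$, $p\in X$, has length $\ge|X|$. Define the \emph{join} $\bigvee X$ to have, at each such $i$, trunk $t_i$ and side condition $\sup_{p\in X}\dot f^p_i$ on $[\lh(t_i),\lambda)$, zero elsewhere. Then $\bigvee X$ is an upper bound of $X$, and it belongs to every generic filter including $X$.

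3) $\bbP_I$ is $\lambda^+$-c.c.\ and $\lambda$-strategically complete. So it adds no sequences of ordinals of length $<\lambda$, and it preserves stationary subsets of $\lambda$. For each $\zeta<\lambda$, the conditions all of whose trunks have length $\ge\zeta$ are dense. The quotient of $\bbP_I$ by $\bbP_{I\cap i}$ is equivalent to $\bbP_{I\setminus i}$ of the extension.

4) A generic filter consists exactly of the conditions satisfied by its sequence $\bar\eta$. Changing fewer than $\lambda$ of the values $\eta_i(\eps)$ yields a generic sequence with the same extension.

5) For each $i\in I$, $\eta_i$ is $\bbQ^{\bfV}$-generic over $\bfV$.
\end{claim}

\begin{proof}
1) Take the maximum of the side conditions.

2) The suprema are in $\Pi$, as $|X|\le\eps<\theta_\eps$ for $\eps\ge\lh(t_i)$. The rest follows by induction on $i$.

3), 4) These are standard. For the bounded case see \cite[1.13, 1.16, 1.18]{Sh1126}; the Hechler case is the same. Recall that the chain condition comes from (1) and the $\Delta$-system lemma, and that the completeness player wins by lengthening all trunks and using (2). For the last assertion, exchanging two initial segments of equal length is an isomorphism between cones of $\bbQ$ in every model. Hence exchanging fewer than $\lambda$ of them induces an isomorphism between cones of $\bbP_I$.

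5) Let $A\in\bfV$ be a maximal antichain of $\bbQ$. Suppose $p\in\bbP_{I\cap i}$ forces that $(t,\dot f)$ is incompatible with every member of $A$. Choose an increasing $\lambda$-sequence of conditions above $p$ deciding longer and longer parts of $\dot f$, and let $f$ be the resulting function. Then $(t,f)$ is compatible with some $(t',f')\in A$. As far as $f$ is concerned, this depends only on $f\rest\lh(t')$, a contradiction.
\end{proof}

\begin{definition}\label{a3}
1) $U$ is \emph{good at} $\gamma$ when $\bbP_\gamma$ forces that $\bar\eta\rest(U\cap\gamma)$ is generic for $\bbP_{U\cap\gamma}$.

2) Let $U\subseteq\gamma$ be good at every $i<\gamma$. Then a $\bbP_{U\cap i}$-name $\dot f$ can be read as a $\bbP_i$-name $\dot f^\uparrow$. So each $r\in\bbP_U$ gives $r^\uparrow\in\bbP_\gamma$ with the same domain and trunks. This map preserves the order and commutes with restrictions, and $r^\uparrow$ is in the generic filter iff $\bar\eta\rest U$ satisfies $r$.

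3) In this situation, for generic $H\subseteq\bbP_U$ let
\[
\bbP_\gamma/H=\{p\in\bbP_\gamma: p\text{ is compatible with }r^\uparrow\text{ for every }r\in H\}.
\]
For $\zeta\le\gamma$ let $H_\zeta=H\cap\bbP_{U\cap\zeta}$. Note that $\bbP_\zeta/H_\zeta\subseteq\bbP_\gamma/H$.
\end{definition}

\begin{claim}\label{a4}
Let $U\subseteq\gamma$ be good at every $i<\gamma$. Then $U$ is good at $\gamma$ when:
\begin{enumerate}
\item[$(*)$] for every $p\in\bbP_\gamma$ and dense open $D\subseteq\bbP_U$ there is $r\in D$ such that $r^\uparrow$ is compatible with $p$.
\end{enumerate}
If $U$ is good at $\gamma$, then $r\mapsto r^\uparrow$ is a complete embedding, so $\bbP_\gamma/H$ is the usual quotient forcing.
\end{claim}

\begin{proof}
Let $H$ be the set of conditions satisfied by $\bar\eta\rest U$. It is closed under weakening, and by $(*)$ it meets every dense open set of $\bfV$.

Say that $r$ refutes $r_1$ if for some $i\in\dom(r)\cap\dom(r_1)$, the condition $r\rest i$ forces that no function extending $t^r_i$ obeys $r_1(i)$. Let $r_1,r_2\in H$. By \ref{a2}(4), the conditions which are above both or refute one of them form a dense open set. No member of $H$ refutes a member of $H$, so $H$ is directed. The last assertion is immediate.
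\end{proof}

\begin{definition}\label{a5}
A \emph{chain} is an increasing continuous sequence $\langle M_\delta:\delta<\lambda\rangle$ of elementary submodels of $(\cH(\chi),\in,<^*)$, with $\chi$ large and $<^*$ a well ordering, such that $|M_\delta|<\lambda$, $M_\delta\cap\lambda\in\lambda$, $M_\delta\in M_{\delta+1}$ and $\bar\theta\in M_0$. We write $M=\bigcup_{\delta<\lambda}M_\delta$, and $C$ for the club of limit $\delta$ with $M_\delta\cap\lambda=\delta$ and $|M_\delta|=|\delta|$.
\end{definition}

A member of $M_\delta$ of cardinality $<\lambda$ is a subset of $M_\delta$, and a member of $M$ of cardinality $\le\lambda$ is a subset of $M$. Also $M$ is closed under sequences of length $<\lambda$. If $\lambda$ is strongly inaccessible, then the members of $C$ are strong limit cardinals.

\begin{observation}\label{a6}
Let $I\in M$ and let $G\subseteq\bbP_I$ be generic. In $\bfV[G]$ there is a club of $\delta\in C$ such that $G\cap M_\delta$ is directed and meets every dense subset of $\bbP_I$ lying in $M_\delta$. For such $\delta$, the join $\bigvee(G\cap M_\delta)$ is a member of $G$ with domain $I\cap M_\delta$ and trunks $\eta_i\rest\delta$.
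\end{observation}

\begin{proof}
By the $\lambda^+$-c.c., every dense set in $M$ includes a maximal antichain which is a subset of $M$. Close off, and use \ref{a2}(2),(3).
\end{proof}

\section{Fast sequences}

We single out $\lambda$ conditions, the nodes, of which only $2^\delta$ have trunks of length $\delta$. Since $\bar\theta$ is fast, one side condition at each coordinate of $U$ can take care of all of them. The resulting part of the quotient is closed under joins, and this carries the induction through limits of small cofinality.

\begin{hypothesis}\label{b1}
In \ref{b2}--\ref{b4}, $\bar\theta$ is fast (so $\lambda$ is strongly inaccessible), and $U\subseteq\gamma_*$ is good at every $\gamma<\gamma_*$. We fix a chain with $U,\gamma_*\in M_0$. By elementarity, $\theta_\eps>2^\delta$ whenever $\delta\in C$ and $\eps\ge\delta$. The letter $\gamma$ ranges over $M\cap(\gamma_*+1)$.
\end{hypothesis}

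\begin{definition}\label{b2}
1) For $\delta\in C$, a \emph{$\gamma$-node of height $\delta$} is a condition $p\in\bbP_\gamma$ such that:
\begin{enumerate}
\item[(a)] $\dom(p)=\gamma\cap M_\delta$, and each $t^p_i$ belongs to ${}^\delta\delta$;
\item[(b)] each $\dot f^p_i$ is zero below $\delta$, and on $[\delta,\lambda)$ it is the supremum of some set of $\bbP_i$-names from $M_\delta$.
\end{enumerate}
There are at most $2^\delta$ such nodes, and all of them belong to $M$.

2) Suppose $\bbP_{U\cap i}$-names $\dot f^*_i$ of members of $\Pi$ are given for $i\in U\cap M\cap\gamma$. Let $H\subseteq\bbP_{U\cap\gamma}$ be generic, with sequence $\bar\nu$. A $\gamma$-node $p$ of height $\delta$ is \emph{safe} when for every $i\in U\cap\dom(p)$,
\[
t^p_i=\nu_i\rest\delta\qquad\text{and}\qquad \nu_i\ge\dot f^*_i[H_i]\text{ on }[\delta,\lambda).
\]
\end{definition}

\begin{observation}\label{b3}
Work in $\bfV[H]$, as in \ref{b2}(2).

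1) If $p$ is a safe $\gamma$-node and $j\in M\cap\gamma$, then $p\rest j$ is a safe $j$-node.

2) Let $\langle p_\xi:\xi<\xi_*\rangle$ be increasing, with $\xi_*<\lambda$ a limit ordinal. Suppose $p_\xi$ is a safe $\gamma_\xi$-node of height $\delta_\xi$, the $\gamma_\xi\le\gamma$ are non-decreasing, and the $\delta_\xi$ are increasing. Then the join is a safe $(\sup_\xi\gamma_\xi)$-node of height $\sup_\xi\delta_\xi$.

3) Let $\gamma<\gamma_*$, $q\in M\cap(\bbP_\gamma/H)$, and let $D\in M$ be dense open in $\bbP_\gamma$. Then $D$ contains safe $\gamma$-nodes above $q$ of arbitrarily large height.
\end{observation}

\begin{proof}
Part (1) is clear. So is (2), since the sequence lies in $\bfV$ and the chain is continuous.

For (3), force with $\bbP_\gamma/H$ above $q$, obtaining $G$. Each $\nu_i$ is eventually above $\dot f^*_i[H_i]$. So by \ref{a6}, for a club of $\delta$ the condition $\bigvee(G\cap M_\delta)$ is a safe node which is above $q$ and lies in $D$. This node is in $\bfV$, and being safe is absolute between $\bfV[G]$ and $\bfV[H]$.
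\end{proof}

\begin{cc}\label{b4}
The names $\dot f^*_i$, $i\in U\cap M$, can be chosen so that for every $\gamma$:
\begin{enumerate}
\item[$(a)_\gamma$] $\bbP_{U\cap\gamma}$ forces that every safe $\gamma$-node belongs to $\bbP_\gamma/H$.
\end{enumerate}
\end{cc}

\begin{proof}
We use induction on $\gamma$. At stage $\gamma$ we first prove $(a)_\gamma$. Then, if $\gamma<\gamma_*$, we choose a $\bbP_{U\cap\gamma}$-name of a function $e_\gamma$, and also $\dot f^*_\gamma$ if $\gamma\in U$, so that the following are forced.
\begin{enumerate}
\item[$(b)_\gamma$] If $p$ is a safe $\gamma$-node, then $e_\gamma(p)$ is a safe $\gamma$-node. It is above $p$ and above $e_j(p\rest j)$ for every $j\in\dom(p)$, and it is higher than all of these.
\item[$(c)_\gamma$] For generic $H'\subseteq\bbP_{U\cap(\gamma+1)}$, if $p$ is a safe $(\gamma+1)$-node and $\gamma\in\dom(p)$, then
$e_\gamma(p\rest\gamma)\cup\{(\gamma,p(\gamma))\}\in\bbP_{\gamma+1}/H'$.
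\end{enumerate}
Let $H\subseteq\bbP_{U\cap\gamma}$ be generic and work in $\bfV[H]$.

\smallskip\noindent\underline{Step 1}: For a safe $\gamma$-node $p$ with domain $w$, define $\hat p$ as follows.
\begin{itemize}
\item If $w=\emptyset$, then $\hat p=p$.
\item If $w$ has a last element $j$, then $\hat p=e_j(p\rest j)\cup\{(j,p(j))\}$.
\item Otherwise $\hat p=\bigvee\{e_j(p\rest j):j\in w\}$. By the clauses $(b)_j$ and \ref{b3}(2), this is a safe $(\sup w)$-node which is higher than $p$.
\end{itemize}
In all cases $\hat p\in M$, and $\hat p$ is above $p$ and above every $e_j(p\rest j)$, $j\in w$.

\smallskip\noindent\underline{Step 2}: We have $\hat p\in\bbP_\gamma/H$. Hence $(a)_\gamma$ holds.

This is trivial in the first case, and follows from $(c)_j$ in the second. In the third case it follows from $(a)_{\sup w}$ if $\sup w<\gamma$. So assume $\sup w=\gamma$.

Put $p_0=\hat p$ and $p_{\beta+1}=\widehat{p_\beta}$, and take joins at limit $\beta<\lambda$. The domains stay cofinal in $\gamma$, so only the third case of Step 1 occurs. Thus $\langle p_\beta:\beta<\lambda\rangle$ is an increasing sequence of safe $\gamma$-nodes, and their heights form a club $E\in\bfV[H]$.

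Let $r\in H$. Apply \ref{a6} to $H$ and to another chain, one which contains $r$. We get $r'\in H$ above $r$ all of whose trunks have the same length $\delta'\in E$. Let $p_\beta$ have height $\delta'$. At each common coordinate $i$, both $p_\beta$ and $r'$ have trunk $\nu_i\rest\delta'$. By \ref{a2}(1), $p_\beta$ is compatible with $(r')^\uparrow$. Hence $\hat p$ is compatible with $r^\uparrow$.

\smallskip\noindent\underline{Step 3}: Assume from now on that $\gamma<\gamma_*$. By Step 2 and \ref{b3}(3), we can let $e_\gamma(p)$ be a sufficiently high safe $\gamma$-node above $\hat p$. This gives $(b)_\gamma$. If $\gamma\notin U$, then $(c)_\gamma$ is immediate from $(a)_\gamma$. So assume $\gamma\in U$.

Consider a $(\gamma+1)$-node $p$ such that $\gamma\in\dom(p)$ and $p\rest\gamma$ is safe. Choose an increasing sequence $\langle q^p_\beta:\beta<\lambda\rangle$ of safe $\gamma$-nodes of increasing heights, such that $q^p_0=e_\gamma(p\rest\gamma)$ and $q^p_{\beta+1}$ decides $\dot f^p_\gamma\rest\beta$. At successor steps use $(a)_\gamma$ and \ref{b3}(3), and at limit steps use \ref{b3}(2). Let $h_p\in\Pi$ be the function so decided. Put
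\[
f^*_\gamma(\eps)=\sup\{h_p(\eps):p\text{ is as above and has height}\le\eps\}.
\]
If the set is non-empty, it has at most $2^\delta<\theta_\eps$ members, where $\delta=\max(C\cap(\eps+1))$. So $f^*_\gamma\in\Pi$. Let $\dot f^*_\gamma$ name this function.

\smallskip\noindent\underline{Step 4}: We check $(c)_\gamma$. Let $H'\supseteq H$ be generic for $\bbP_{U\cap(\gamma+1)}$, let $p$ be safe of height $\delta$ with $\gamma\in\dom(p)$, and let $r\in H'$. We may assume that $\gamma\in\dom(r)$ and $\beta=\lh(t^r_\gamma)\ge\delta$.

By $(a)_\gamma$, the conditions $q^p_{\beta+1}$ and $(r\rest\gamma)^\uparrow$ have a common upper bound $q\in\bbP_\gamma$. As $p$ is safe, $t^p_\gamma\trianglelefteq t^r_\gamma$, and $t^r_\gamma\ge f^*_\gamma\ge h_p$ on $[\delta,\beta)$. Also $q\Vdash\dot f^p_\gamma\rest\beta=h_p\rest\beta$. Therefore
\[
q\cup\bigl\{\bigl(\gamma,(t^r_\gamma,\max(\dot f^p_\gamma,(\dot f^r_\gamma)^\uparrow))\bigr)\bigr\}
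\]
is above both $r^\uparrow$ and $e_\gamma(p\rest\gamma)\cup\{(\gamma,p(\gamma))\}$.
\end{proof}

\begin{conclusion}\label{b5}
If $\bar\theta$ is fast, then the restriction property holds.
\end{conclusion}

\begin{proof}
We show by induction on $\gamma_*$ that every $U\subseteq\gamma_*$ is good at $\gamma_*$, by checking \ref{a4}$(*)$. Given $p$ and $D$, take a chain as in \ref{b1} with $p\in M_0$, and names $\dot f^*_i$ as in \ref{b4}. By \ref{a6} there is a $\gamma_*$-node $p'\ge p$. The condition
\[
r_0=\{(i,(t^{p'}_i,\dot f^*_i)):i\in U\cap\dom(p')\}\in\bbP_U
\]
forces that $p'$ is safe. Choose $r\in D$ above $r_0$. By $(a)_{\gamma_*}$, applied to a generic filter containing $r$, the condition $r^\uparrow$ is compatible with $p'$, hence with $p$.
\end{proof}

\section{Compact iterations}

\subsection*{3A. Accelerators}

\begin{definition}\label{c1}
1) $\bbP_I$ is \emph{compact} when for every sequence $\bar t$ of trunks and every $\bbP_I$-name $\dot\delta$ of an ordinal $<\lambda$, there is $\delta_*<\lambda$ such that no $p$ with $\tr(p)=\bar t$ forces $\dot\delta\ge\delta_*$.

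2) An \emph{accelerator} for $\bbP_\alpha$ consists of a set $w\in[\alpha]^{<\lambda}$, a $\bbP_\alpha$-name $\dot d$ of a member of ${}^\lambda\lambda$, and $\bbP_i$-names $\dot h^{\beta,\xi}_i$ of members of $\Pi$ (for $i\in w$ and $\beta,\xi<\lambda$), such that it is forced that
\[
\text{if }\eta_i\ge\dot h^{\beta,\xi}_i\text{ on }[\beta,\lambda)\text{ for all }i\in w,\text{ then }\dot d(\beta)\ge\xi .
\]

3) Given an accelerator, suppose $\otp(B)=\alpha$ and $\bar\eta\rest B$ is generic. Let $d_B$ be the value of $\dot d$ at $\bar\eta\rest B$, and let $K_B$ be the club of limit ordinals closed under $d_B$.
\end{definition}

\begin{claim}\label{c2}
Fix an accelerator for $\bbP_\alpha$. Let $B\subseteq I$ have order type $\alpha$, and suppose $\bbP_I$ forces that $\bar\eta\rest B$ is generic. Let $p\in\bbP_I$ have all its trunks of length $\le\beta<\lambda$.

1) For every $\bbP_{I\cap\min B}$-name $\dot g$ of a member of ${}^\lambda\lambda$ there is $p'\ge p$, equal to $p$ outside $B$, forcing $d_B\ge\dot g$ on $[\beta,\lambda)$.

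2) For every $\bbP_{I\cap\min B}$-name $\dot E$ of a club there is such a $p'$ forcing $K_B\setminus(\beta+1)\subseteq\dot E$. In particular, $\bbP_I$ forces $K_B\subseteq^*\dot E$.
\end{claim}

\begin{proof}
1) Identify $\alpha$ with $B$. For $i\in w$ let $\dot h_i(\eps)=\sup_{\zeta\le\eps}\dot h_i^{\zeta,\dot g(\zeta)}(\eps)$. This is a $\bbP_{I\cap i}$-name of a member of $\Pi$. Replace $\dot f^p_i$ by $\max(\dot f^p_i,\dot h_i)$. If $i\notin\dom(p)$, add the coordinate $(\emptyset,\dot h_i)$.

2) Apply (1) to $\dot g(\zeta)=\min(\dot E\setminus(\zeta+1))$.
\end{proof}

\begin{claim}\label{c3}
For $\alpha\ge1$ we have $(a)\Rightarrow(b)\Rightarrow(c)$, and if $|\alpha|\le\lambda$ also $(c)\Rightarrow(a)$, where:
\begin{enumerate}
\item[(a)] $\bbP_\alpha$ is not compact;
\item[(b)] $\bbP_\alpha$ has an accelerator;
\item[(c)] some condition of $\bbP_\alpha$ forces that a dominating function is added.
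\end{enumerate}
In the Hechler case (b) always holds.
\end{claim}

\begin{proof}
In the Hechler case take $w=\{0\}$, $\dot d=\eta_0$, and $\dot h_0^{\beta,\xi}$ constantly $\xi$.

$(a)\Rightarrow(b)$ in the bounded case. Let $p_\xi\Vdash\dot\delta\ge\xi$ for $\xi<\lambda$, where all $p_\xi$ have the same trunks $\langle t_i:i\in w\rangle$. Let $\beta_0<\lambda$ bound their lengths, and for $\beta<\lambda$ let $\beta'=\max(\beta,\beta_0)$. Define $d(\beta)$ as the supremum of the values of $\dot\delta$ at all sequences which differ from $\bar\eta$ only on $w\times\beta'$. These sequences are generic by \ref{a2}(4), and there are fewer than $\lambda$ of them. So $d(\beta)<\lambda$.

Given $\beta$ and $\xi$, define one such sequence $\bar\eta'$ by recursion. For $i\in w$, let $h_i^{\beta,\xi}$ be the value of $\dot f^{p_\xi}_i$ at $\bar\eta'\rest i$, and let
\[
\eta'_i=t_i\cup\bigl(h^{\beta,\xi}_i\rest[\lh(t_i),\beta')\bigr)\cup\bigl(\eta_i\rest[\beta',\lambda)\bigr).
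\]
Then $h_i^{\beta,\xi}$ is defined from $\bar\eta\rest i$. If $\eta_i\ge h^{\beta,\xi}_i$ on $[\beta,\lambda)$ for all $i\in w$, then $\bar\eta'$ satisfies $p_\xi$, so $d(\beta)\ge\xi$.

$(b)\Rightarrow(c)$ holds by \ref{c2}(1).

$(c)\Rightarrow(a)$. Suppose $\bbP_\alpha$ is compact, and let $\dot d$ name a member of ${}^\lambda\lambda$. As $|\alpha|\le\lambda$, we can list the sequences $\tr(p)$ as $\langle\bar t_\beta:\beta<\lambda\rangle$, each appearing unboundedly often. Choose $g(\beta)$ so that no $p$ with $\tr(p)=\bar t_\beta$ forces $\dot d(\beta)\ge g(\beta)$. Then no condition forces $\dot d\ge g$ on a given final segment of $\lambda$.
\end{proof}

\subsection*{3B. Compactness suffices}

Compactness bounds in advance the part of the generic which matters. We can then copy that part, coordinate by coordinate, into a condition of the long iteration.

\begin{claim}\label{c4}
In the bounded case, if $U\subseteq\gamma$ is good at every $i<\gamma$ and $\bbP_U$ is compact, then $U$ is good at $\gamma$.
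\end{claim}

\begin{proof}
We check \ref{a4}$(*)$ for $p$ and $D$. By \ref{a6} we may assume that all trunks of $p$ have the same length $\delta_0$. Let $\dot f^p_i$ be zero for $i\notin\dom(p)$. Take a chain with $p,D,U,\gamma,\delta_0\in M_0$.

\smallskip\noindent\underline{Step 1}: The bound. For $i\in U\cap M$ let
\[
\dot f^*_i(\eps)=\sup\{\dot f(\eps):\delta\in C,\ \delta\le\eps,\ \dot f\in M_\delta\text{ a $\bbP_{U\cap i}$-name of a member of }\Pi\}.
\]
At most $|\eps|$ names are involved, so $\dot f^*_i$ names a member of $\Pi$.

For generic $H\subseteq\bbP_U$ with sequence $\bar\nu$, let $\beta_i$ be the least $\beta\ge\delta_0$ such that $\nu_i\ge\dot f^*_i[H_i]$ on $[\beta,\lambda)$. By \ref{a6}, we can let $\dot\delta$ name the least $\delta\in C$ such that:
\begin{enumerate}
\item[$(*)_1$] $H\cap M_\delta$ meets every dense subset of $\bbP_U$ lying in $M_\delta$, and $\beta_i\le\delta$ for all $i\in U\cap M_\delta$.
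\end{enumerate}
Let $\delta_*\in C$ witness compactness for $\dot\delta$ and $\tr(p)\rest U$. Put $w=U\cap M_{\delta_*}$.

\smallskip\noindent\underline{Step 2}: Copying. This step takes place in $\bfV$. Suppose we are given, successively for $i\in w$, a trunk $s_i$ of length $\delta_*$ and an ordinal $b_i\in[\delta_0,\delta_*]$. We define $\sigma_i,k_i,k^*_i$ from the pairs $(s_j,b_j)$ with $j<i$, and then $\sigma^+_i$ from $(s_i,b_i)$ as well. We always make the $<^*$-least choice.
\begin{enumerate}
\item[(i)] $\sigma_i\in\bbP_i$ is above $p\rest i$ and above all earlier $\sigma^+_j$, and its trunks have length $\ge\delta_*$. It forces $\dot f^p_i\rest\delta_*=k_i$ and $(\dot f^*_i)^\uparrow\rest\delta_*=k^*_i$.
\item[(ii)] The pair $(s_i,b_i)$ is \emph{legal} if $i\notin\dom(p)$, or if $t^p_i\triangleleft s_i$ and $s_i\ge k_i$ on $[\delta_0,\delta_*)$. If it is not legal, we stop and let all later $k_j$ be zero.
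\item[(iii)] If it is legal, let $s'_i$ be $s_i$ below $b_i$ and $\max(s_i,k^*_i)$ on $[b_i,\delta_*)$. Put
\[
\sigma^+_i=\sigma_i\cup\bigl\{\bigl(i,(s'_i,\max(\dot f^p_i,(\dot f^*_i)^\uparrow))\bigr)\bigr\}.
\]
\end{enumerate}
Legality gives $\sigma^+_i\ge p\rest(i+1)$. As $|w|\le\delta_*$, the earlier $\sigma^+_j$ have a join by \ref{a2}(2). Appending the remaining part of $p\rest i$ and extending, we obtain $\sigma_i$. In the same way, if all pairs are legal, we obtain $\sigma\in\bbP_\gamma$ above $p$ and above all $\sigma^+_i$.

\smallskip\noindent\underline{Step 3}: Now use $s_i=\nu_i\rest\delta_*$ and $b_i=\min(\beta_i,\delta_*)$. This sequence of pairs lies in $\bfV$, and its part below $i$ is determined by $H_i$. So $k_i$, extended by zeros, has a $\bbP_{U\cap i}$-name $\dot k_i$. The condition
\[
r=\{(i,(t^p_i,\dot k_i)):i\in U\cap\dom(p)\}\in\bbP_U
\]
forces that all pairs are legal. Since $\tr(r)=\tr(p)\rest U$, there is a generic $H\ni r$ with $\delta:=\dot\delta[H]<\delta_*$. Let $\sigma\in\bfV$ be the resulting condition, and let $G\ni\sigma$ be generic for $\bbP_\gamma$ over $\bfV[H]$, with sequence $\bar\eta$. We claim:
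\begin{enumerate}
\item[$(*)_2$] $\bar\eta\rest U$ satisfies every $q\in H\cap M_\delta$.
\end{enumerate}
This suffices, since some such $q$ lies in $D$, and then $p,q^\uparrow\in G$.

We verify $(*)_2$ at each coordinate $i\in U\cap M_\delta$, by induction on $i$. Let $H'_i$ be the generic filter of $\bar\eta\rest(U\cap i)$. By the induction hypothesis it contains $q\rest i$ for all $q\in H\cap M_\delta$. So by $(*)_1$,
\[
\dot f[H'_i]\rest\delta=\dot f[H_i]\rest\delta
\]
for every $\bbP_{U\cap i}$-name $\dot f\in M_\delta$ of a member of $\Pi$. Hence $k^*_i\rest\delta=\dot f^*_i[H_i]\rest\delta$. As $b_i=\beta_i\le\delta$, clause (iii) now gives
\[
\eta_i\rest\delta=\nu_i\rest\delta\qquad\text{and}\qquad\eta_i\ge\dot f^*_i[H'_i]\text{ on }[\delta,\lambda).
\]
Let $q\in H\cap M_\delta$ with $i\in\dom(q)$. Below $\delta$, $\eta_i$ obeys $q(i)$ because $\nu_i$ does. From $\delta$ on, it obeys $q(i)$ because $\dot f^*_i\ge\dot f^q_i$ there.
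\end{proof}

\section{Destroying a stationary set}

When $\bar\theta$ is not fast, a generic confines the initial segments of earlier sets to small families. So a discarded generic leaves a trace on the later ones. We use this trace to define a set which is stationary according to the retained generics, but not in the full extension.

\begin{hypothesis}
In this section GCH holds below $\lambda$ and $\bar\theta$ is not fast. So either we are in the bounded case, or $\lambda=\mu^+$ and we are in the Hechler case. Let $\bfW=\bfV[\eta_0]$, where $\eta_0$ is $\bbQ$-generic over $\bfV$.
\end{hypothesis}

\begin{observation}\label{d2}
There are a stationary set $S\subseteq\lambda$ of limit ordinals and a one-to-one map $\delta\mapsto\eps_\delta\ge\delta$ on $S$ such that for $\delta\in S$:
\begin{enumerate}
\item[(a)] $\theta_{\eps_\delta}=|\delta|^+$ and $\cf(\delta)=\cf(|\delta|)$;
\item[(b)] if $\cf(\delta)>\aleph_0$, then $S\cap\delta$ is not stationary in $\delta$.
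\end{enumerate}
\end{observation}

\begin{proof}
If $\lambda=\mu^+$, start with $\{\delta>\mu:\cf(\delta)=\cf(\mu)\}$ and $\eps_\delta=\delta$. Otherwise start with the cardinals $\delta$ at which fastness fails, choose witnesses $\eps_\delta$, and intersect with a club to make the map one-to-one. In both cases remove the points at which the set reflects. What remains is stationary.
\end{proof}

Fix such an $S$, and bijections $F_\delta:\cH(|\delta|^+)\to|\delta|^+$ for $\delta\in S$. None of our forcing notions changes $\cH(|\delta|^+)$.

\begin{claim}\label{d3}
In $\bfW$ there is $\langle\cA_\delta:\delta\in S\rangle$ such that:
\begin{enumerate}
\item[(a)] $\cA_\delta$ is a family of at most $|\delta|$ subsets of $S\cap\delta$, each unbounded in $\delta$;
\item[(b)] for every club $E$ there is a club $E'$ such that $E\cap S\cap\delta\in\cA_\delta$ for all $\delta\in E'\cap S$.
\end{enumerate}
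\end{claim}

\begin{proof}
For $R\in\cH(|\delta|^+)$, let $\val_\delta(R)$ be the set of $\xi<\delta$ for which there is $(t,h,\xi)\in R$ with $t\triangleleft\eta_0$, $h\in{}^\delta\delta$ and $\eta_0\ge h$ on $[\lh(t),\delta)$. Let $\cA_\delta$ consist of those sets $\val_\delta(R)$, with $F_\delta(R)\le\eta_0(\eps_\delta)$, which are subsets of $S$ and are unbounded in $\delta$. Clause (a) holds.

For (b), let $\dot x$ name $E\cap S$, and take a chain in $\bfV$ with $\dot x\in M_0$. For $\delta\in S\cap C$ put
\[
R_\delta=\{(t,f\rest\delta,\xi):(t,f)\in\bbQ\cap M_\delta,\ \xi<\delta,\ (t,f)\Vdash\xi\in\dot x\}.
\]
For a club of $\delta$, the conclusion of \ref{a6} holds, and every condition in $M_\delta$ which $\eta_0$ does not satisfy is violated below $\delta$. For such $\delta\in S$ we have $\val_\delta(R_\delta)=E\cap S\cap\delta$. The map $\eps_\delta\mapsto F_\delta(R_\delta)$ extends to a member of $\Pi^{\bfV}$, so $\eta_0$ is eventually above it. Finally, $E\cap S\cap\delta$ is unbounded in $\delta$ for a club of $\delta$.
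\end{proof}

In \ref{d4} and \ref{d5} the ground model is $\bfW$. All iterations, chains and references to genericity are understood over $\bfW$. The first of these claims is a diagonalization which works for singular $\delta$ too.

\begin{claim}\label{d4}
Let $p\in\bbP_I$ and let $\dot E_*$ name a club. Let $\Phi$ assign a condition $\Phi(q,\beta,x)\ge q$ to each $q\in\bbP_I$ and $\beta<x<\lambda$ such that the trunks of $q$ have length $\le\beta$. Take a chain with these objects in $M_0$, and let $\delta\in S\cap C$. Let $\cY$ be a set of at most $|\delta|$ functions from $\bbP_I\times\lambda$ to the ordinals.

Then there are $q_\xi,\beta_\xi,x_\xi\in M_\delta$, for $\xi<\cf(\delta)$, such that:
\begin{enumerate}
\item[(a)] the $q_\xi$ are increasing, $q_0=p$, and the trunks of $q_\xi$ have length $\le\beta_\xi$;
\item[(b)] $\beta_\xi<x_\xi<\beta_{\xi+1}$ and $\Phi(q_\xi,\beta_\xi,x_\xi)\le q_{\xi+1}$;
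\item[(c)] the $\beta_\xi$ are increasing with limit $\delta$, and each member of $S\cap(\beta_0,\delta)$ lies in some interval $(\beta_\xi,\beta_{\xi+1}]$;
\item[(d)] for each $y\in\cY$ and all large enough $\xi$, $y(q_\xi,\beta_\xi)\notin(x_\xi,\beta_{\xi+1}]$;
\item[(e)] the join of the $q_\xi$ exists, has all its trunks of length $\delta$, and forces $\delta\in\dot E_*$.
\end{enumerate}
\end{claim}

\begin{proof}
First, $M_\delta$ is closed under sequences of length $\xi<\cf(\delta)$. Indeed, such a sequence belongs to ${}^\xi M_\beta$ for some $\beta<\delta$. This set is in $M_\delta$, and it has cardinality $<\lambda$. (When $\lambda=\mu^+$, use GCH and $\cf(\delta)=\cf(\mu)$.)

By \ref{d2}(a), write $\cY$ as an increasing union of sets $\cY_\xi$, $\xi<\cf(\delta)$, with $|\cY_\xi|<|\delta|$. By \ref{d2}(b), fix an increasing continuous $\langle c_\zeta:\zeta<\cf(\delta)\rangle$ with limit $\delta$ such that $c_\zeta\notin S$ for limit $\zeta$. Let $q_0=p$, and let $\beta_0<\delta$ bound the lengths of its trunks.

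Suppose $q_\xi,\beta_\xi$ are given. In $M_\delta$ there are functions choosing, for each $x>\beta_\xi$, a condition $q(x)\ge\Phi(q_\xi,\beta_\xi,x)$ and an ordinal $b(x)\in(x,\lambda)$ such that:
\begin{itemize}
\item all trunks of $q(x)$ have length in $[x,b(x)]$;
\item $q(x)$ forces a specific member of $[x,b(x))$ into $\dot E_*$.
\end{itemize}
Fix $\zeta\ge\xi$ with $c_\zeta>\beta_\xi$. Let $\kappa$ be the next cardinal after $|\cY_\xi|$; then $\kappa<\delta$. So $M_\delta$ contains a sequence of $\kappa$ pairwise disjoint intervals $(x,b(x)]$ with $x>c_\zeta$, and all of them lie below $\delta$. One of them contains no $y(q_\xi,\beta_\xi)$ with $y\in\cY_\xi$. For its $x$, put $x_\xi=x$, $\beta_{\xi+1}=b(x)$ and $q_{\xi+1}=q(x)$.

At limit $\xi$, let $\beta_\xi$ be the supremum and $q_\xi$ the join. The trunks of $q_\xi$ have length $\beta_\xi$, and $q_\xi\in M_\delta$ by the first paragraph. Also $\beta_\xi$ is a limit of ordinals $c_\zeta$, so $\beta_\xi\notin S$. This gives (c), and the other clauses are clear.
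\end{proof}

\begin{cc}\label{d5}
In $\bfW$, $\bbP_I$ forces that $\bar\eta\rest(B_1\cup B_2\cup B_3)$ is not generic, when:
\begin{enumerate}
\item[(a)] $\alpha\ge1$ and $\bbP_\alpha$ has an accelerator;
\item[(b)] $B_0,B_1,B_2,B_3\subseteq I$ have order type $\alpha$, each lies entirely below the next, and $B_0$ is an initial segment of $I$;
\item[(c)] $\bbP_I$ forces that each $\bar\eta\rest B_\ell$ is generic, and $\bbP_{B_1\cup B_2}$ forces that $\bar\eta\rest B_2$ is generic.
\end{enumerate}
\end{cc}

\begin{proof}
Write $K_\ell=K_{B_\ell}$ and $u=\min B_1$. For $s\subseteq\lambda$ let
\[
S(s)=\{\gamma\in S: a\setminus s\text{ is unbounded in }\gamma\text{ for every }a\in\cA_\gamma\}.
\]
Note that $S(s)\cap\delta$ depends only on $s\cap\delta$. Call $s\subseteq\delta$ a \emph{witness at} $\delta\in S$ when:
\begin{enumerate}
\item[$\bullet_1$] $F_\delta(s)\le\eta_u(\eps_\delta)$;
\item[$\bullet_2$] $(K_1\cap\delta)\setminus s$ is bounded in $\delta$;
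\item[$\bullet_3$] $K_2\cap S(s)\cap\delta$ is unbounded in $\delta$.
\end{enumerate}
Let $Z$ be the set of $\delta\in S$ at which there is no witness. It is computed from $\bar\eta\rest(B_1\cup B_2)$.

\smallskip\noindent\underline{Step 1}: $\bbP_{B_0}$ forces that $S(K_0)$ is stationary.

Let $p$ and $\dot E_*$ be given. By \ref{c2}(2), let $\Phi(q,\beta,x)\ge q$ force $K_0\cap(\beta,x]=\emptyset$. Take a chain and $\delta$ as in \ref{d4}. Apply \ref{d4} to the functions
\[
y_a(q,\beta)=\min(a\setminus(\beta+1)),\qquad a\in\cA_\delta,
\]
with value $0$ when the set is empty. Fix $a\in\cA_\delta$. As $a\subseteq S$ is unbounded in $\delta$, it meets $(\beta_\xi,\beta_{\xi+1}]$ for cofinally many $\xi$. For all large such $\xi$, \ref{d4}(d) puts $y_a(q_\xi,\beta_\xi)$ in $(\beta_\xi,x_\xi]$, so it is forced out of $K_0$. Thus the join forces $\delta\in S(K_0)\cap\dot E_*$.

\smallskip\noindent\underline{Step 2}: $\bbP_{B_1\cup B_2}$ forces that $Z$ is stationary.

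Let $p$ and $\dot E_*$ be given, with $u\in\dom(p)$. For each condition $q$, use strategic completeness to choose a club $E_q$ and an increasing sequence $\langle r^q_x:x<\lambda\rangle$ in $\bbP_{B_1}$ above $q\rest B_1$ such that
\[
r^q_x\Vdash K_1\cap(x+1)=E_q\cap(x+1).
\]
Let $E'_q$ be given by \ref{d3}(b) for $E_q$. By \ref{c2}(2), we can strengthen $q$ on $B_2$ alone so as to force $K_2\setminus(\beta+1)\subseteq E'_q$. Do so, then replace the part on $B_1$ by $r^q_x$, and call the result $\Phi(q,\beta,x)$.

Take a chain and $\delta$ as in \ref{d4}. Let
\[
b=\sup\{f(\eps_\delta):f\in\Pi\cap M_\delta\}<|\delta|^+,\qquad X=\{s\subseteq\delta:F_\delta(s)\le b\}.
\]
Then $|X|\le|\delta|$. Apply \ref{d4} to the functions
\[
y_s(q,\beta)=\min\bigl(E_q\setminus(s\cup(\beta+1))\bigr),\qquad s\in X.
\]
Let $q_*$ be the join. Its trunk at $u$ has length $\delta\le\eps_\delta$. As $u$ is the first coordinate, its side condition there is a supremum of members of $\Pi\cap M_\delta$. So some $q^*\ge q_*$ forces $\eta_u(\eps_\delta)=b$, and hence forces that every witness at $\delta$ is in $X$.

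Fix $s\in X$ and write $y_\xi=y_s(q_\xi,\beta_\xi)$. For each large enough $\xi$ there are two possibilities.
\begin{itemize}
\item $y_\xi\le x_\xi$. Then $q^*$ forces $y_\xi\in K_1\setminus s$, and $\beta_\xi<y_\xi<\delta$.
\item $y_\xi>\beta_{\xi+1}$. Then $q^*$ forces $K_2\cap S(s)\cap(\beta_\xi,\beta_{\xi+1}]=\emptyset$.

[Why? Let $\gamma\in K_2\cap S$ lie in this interval. Then $\gamma\in E'_{q_\xi}$, so $a=E_{q_\xi}\cap S\cap\gamma\in\cA_\gamma$. But $a\setminus s\subseteq\beta_\xi+1$, so $\gamma\notin S(s)$.]
\end{itemize}
If the first possibility occurs cofinally often, then $\bullet_2$ fails for $s$. Otherwise $\bullet_3$ fails, by \ref{d4}(c). Hence $q^*$ forces $\delta\in Z\cap\dot E_*$.

\smallskip\noindent\underline{Step 3}: If $\bar\eta$ is generic for $\bbP_I$, then $Z\cap K_3$ is bounded.

Let $\bfW'=\bfW[\bar\eta\rest(I\cap\min B_3)]$. By Step 1 and \ref{a2}(3), $S(K_0)$ is stationary in $\bfW'$. So $K_2\cap S(K_0)$ is unbounded. By \ref{c2}(2), $K_1\subseteq^*K_0$. The map $\eps_\delta\mapsto F_\delta(K_0\cap\delta)$ extends to a member of $\Pi$ which appears before stage $u$, so $\eta_u$ is eventually above it.

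Therefore $K_0\cap\delta$ is a witness at every large enough $\delta\in S$ which is a limit point of $K_2\cap S(K_0)$. So $Z$ is disjoint from a club $E\in\bfW'$. By \ref{c2}(2), $K_3\subseteq^*E$.

\smallskip\noindent\underline{Step 4}: Suppose that in addition $\bar\eta\rest(B_1\cup B_2\cup B_3)$ is generic. By Step 2 and \ref{a2}(3), $Z$ is stationary in $\bfW[\bar\eta\rest(B_1\cup B_2\cup B_3)]$. The club $K_3$ belongs to this model. So $Z\cap K_3$ is unbounded, contradicting Step 3.
\end{proof}

\begin{claim}\label{d6}
Under any of (a), (b), (c) of Theorem \ref{main2}, $\bbQ^{\bfW}$ has an accelerator in $\bfW$.
\end{claim}

\begin{proof}
By \ref{c3} we may assume the bounded case, and it suffices to show that $\bbQ^{\bfW}$ is not compact. Let $C_0$ be the club of uncountable limit cardinals $\delta$ such that $\theta_\eps<\delta$ for all $\eps<\delta$.

For $\delta\in C_0$, the parities of $\eta_0(\delta+\zeta)$, $\zeta<\delta$, define a subset of $\delta$. If it codes a trunk of length $\delta$ under G\"odel pairing, call this trunk $t_\delta$. Otherwise let $t_\delta$ be zero. We first find $T\subseteq C_0$ in $\bfW$ such that:
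\begin{enumerate}
\item[$(*)_1$] $T$ reflects at no regular uncountable $\kappa<\lambda$;
\item[$(*)_2$] for every $f\in\Pi^{\bfW}$ there are unboundedly many $\delta\in T$ with $f\rest\delta=t_\delta$.
\end{enumerate}
For $(*)_2$ it suffices, given $p\in\bbQ^{\bfV}$ and a name $\dot f$, to find arbitrarily large $\delta$ and $q\ge p$ with trunk of length $\delta$ such that $q$ decides $\dot f\rest\delta$ and forces $\delta\in T$. We can then extend the trunk to code $\dot f\rest\delta$.

Under (b), let $T$ be the intersection of the given set with $C_0$. Build a $\lambda$-sequence of conditions above $p$ deciding $\dot f$, with increasing trunks and with joins at limits. For a club of $\delta$, its $\delta$-th term has a trunk of length $\delta$ and decides $\dot f\rest\delta$. Choose such a $\delta$ in $T$.

Under (c), let $X_\delta$ be the set of trunks of length $\delta$ which belong to some $L_\beta$ satisfying $\mathrm{ZF}^-+{}$``$\delta$ is regular''. Put $T=\{\delta\in C_0:\eta_0\rest\delta\notin X_\delta\}$. If $\kappa<\lambda$ is regular and $T\cap\kappa$ is unbounded in $\kappa$, then $\kappa\in C_0$ and $\eta_0\rest\kappa\in L_{\kappa^+}$. Collapsing elementary submodels of $L_{\kappa^+}$ shows that $\eta_0\rest\delta\in X_\delta$ for a club of $\delta<\kappa$. This gives $(*)_1$.

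For $(*)_2$ under (c), take a chain containing $p,\dot f$, and $\delta\in C$ of cofinality $\aleph_0$. A cofinal $\omega$-sequence in $\delta$ is constructed before stage $\delta^+$, so $|X_\delta|\le\delta$. Write $X_\delta=\bigcup_nX^n$ with $|X^n|<\delta$. Build an increasing $\omega$-sequence of conditions in $M_\delta$ above $p$. At step $n$, choose $\eps_n<\delta$ beyond the current trunk and above $|X^n|$, with the $\eps_n$ cofinal in $\delta$. Extend the trunk so that its value at $\eps_n$ differs from $s(\eps_n)$ for all $s\in X^n$, and then decide $\dot f\rest\eps_n$. The join is as required.

Now work in $\bfW$. We claim:
\begin{enumerate}
\item[$(*)_3$] for $\beta<\xi<\lambda$ there is $g\in\prod_{\beta\le\eps<\xi}\theta_\eps$ such that for every $\delta\in T\cap(\beta,\xi]$ we have $g(\eps)>t_\delta(\eps)$ for some $\eps\in[\beta,\delta)$.
\end{enumerate}
We use induction on $\xi$. The successor step is trivial. For limit $\xi$, choose a closed cofinal $c\subseteq(\beta,\xi)$ with $|c\cap T|\le\min c$. This is possible by $(*)_1$ if $\xi$ is regular, and by taking $c$ of order type $\cf(\xi)$ above $\cf(\xi)$ otherwise. Glue together the functions given by the induction hypothesis for the intervals between consecutive members of $\{\beta\}\cup c$. This takes care of every $\delta$ except the limit points of $c$, including $\xi$. There are fewer than $\theta_{\min c}$ of these in $T$, so we take care of them by raising $g(\min c)$.

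Let $\eta$ be the generic of $\bbQ^{\bfW}$, and let $\dot\delta$ name the least $\delta\in T$ with $\eta\rest\delta=t_\delta$. It exists by $(*)_2$ and density. By $(*)_3$ with $\beta=0$, for each $\xi<\lambda$ some condition with empty trunk forces $\dot\delta>\xi$. So $\bbQ^{\bfW}$ is not compact.
\end{proof}

\section{The main conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
1) This is \ref{b5}.

2) By \ref{c3} we are in the bounded case, and every $\bbP_U$ is compact. Apply \ref{c4} by induction on $\gamma$.

3) Suppose that the restriction property holds, that $\bar\theta$ is not fast, and that some condition of $\bbP_\alpha$ forces that $\dot d$ is a dominating function.

We may assume $|\alpha|\le\lambda$. To see this, take a chain containing $\alpha$ and $\dot d$. Names in $M$ of members of ${}^\lambda\lambda$ are evaluated through antichains included in $M$. So by induction on the coordinates, $G\cap M$ can be computed from $\bar\eta\rest(\alpha\cap M)$, and hence so can the value of $\dot d$. By the restriction property, $\bbP_{\otp(\alpha\cap M)}$ adds a dominating function.

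By \ref{c3}, $\bbP_\alpha$ has an accelerator in $\bfV$. By the restriction property for $[1,1+\alpha)\subseteq1+\alpha$, every sequence generic for $\bbP_\alpha^{\bfW}$ over $\bfW$ is generic for $\bbP_\alpha$ over $\bfV$. So the same names give an accelerator for $\bbP^{\bfW}_\alpha$ in $\bfW$.

Next, let $J\subseteq I$ be sets of non-zero ordinals in $\bfV$. The restriction property for $\{0\}\cup J\subseteq\{0\}\cup I$ shows that $\bbP^{\bfW}_I$ forces $\bar\eta\rest J$ to be generic over $\bfW$. Take $I=[1,1+\alpha\cdot4)$, divided into four consecutive blocks $B_\ell$ of order type $\alpha$. The assumptions of \ref{d5} hold, and its conclusion fails. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\bar\theta$ is fast, use \ref{b5}. Otherwise apply \ref{d5} with
\[
\alpha=1,\quad I=\{1,\dots,6\},\quad B_0=\{1\},\quad B_1=\{2\},\quad B_2=\{4\},\quad B_3=\{6\}.
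\]
Clause (a) there holds by \ref{d6}, and clause (c) holds by \ref{a2}(5) applied in $\bfW$. So $\langle\eta_2,\eta_4,\eta_6\rangle$ is not generic over $\bfV[\eta_0]$. Hence $\langle\eta_0,\eta_2,\eta_4,\eta_6\rangle$ is not generic for $\bbP_4$ over $\bfV$.
\end{proof}

\begin{conclusion}\label{e1}
1) Assume that $\bar\theta$ is fast, or that no $\bbP_\alpha$ adds a dominating function. Then for every $\gamma$:
\begin{enumerate}
\item[(A)] $\bbP_\gamma$ is $\lambda$-strategically complete and $\lambda^+$-c.c., and each $\eta_i$ is generic over $\bfV[\bar\eta\rest i]$ for the forcing $\bbQ_{\bar\theta}$ of that model;
\item[(B)] for $U\subseteq\gamma$, the complete subforcing generated by $\bar\eta\rest U$ is isomorphic to the completion of $\bbP_{\otp(U)}$, by a map matching the generics;
\item[(C)] if $\bar\eta'$ differs from a generic $\bar\eta$ in fewer than $\lambda$ values, then $\bar\eta'$ is generic and gives the same extension;
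\item[(D)] for such $\bar\eta'$ and every $U\subseteq\gamma$ in $\bfV$, $\bar\eta'\rest U$ is generic for $\bbP_{\otp(U)}$.
\end{enumerate}

2) Under the assumptions of Theorem \ref{main2}, suppose $\bar\theta$ is not fast. Let $\langle\bbP'_n,\eta_m:n\le7,\ m<7\rangle$ be an increasing sequence of complete subforcings with generic sequences $\bar\eta\rest n$, such that $\langle\eta_0,\eta_2,\eta_4,\eta_6\rangle$ is forced to be generic for $\bbP'_4$. The corrected iteration is an example. Then $\bbP'_7$ does not force that each $\eta_m$ is $\bbQ_{\bar\theta}$-generic over $\bfV[\bar\eta\rest m]$.
\end{conclusion}

\begin{proof}
1) Combine Theorem \ref{main} with \ref{a2} and \ref{a4}.

2) Otherwise every $\bbP'_n$-generic sequence is $\bbP_n$-generic, for $n\le 7$. Then $\bar\eta\rest7$ is generic for $\bbP_7$ and $\langle\eta_0,\eta_2,\eta_4,\eta_6\rangle$ is generic for $\bbP_4$, contradicting Theorem \ref{main2}.
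\end{proof}

\begin{discussion}\label{e2}
Two points remain open.

1) We do not know whether it is consistent that $\bar\theta$ is not fast and yet no $\bbP_\alpha$ adds a dominating function. By Theorems \ref{main}(2) and \ref{main2}, under GCH this would require $\bfV\ne\bfL$ and a Mahlo $\lambda$ every stationary subset of which reflects at a regular cardinal.

2) We do not know whether GCH can be removed from Theorem \ref{main}(3). Parts (1) and (2) of that theorem do not use it.
\end{discussion}

\end{document}
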